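\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\bE}{\mathbf E}
\newcommand{\wU}{\widetilde U}

\begin{document}

\title[The \'etale kernel is dense in the stratified kernel]{The kernel on \'etale fundamental groups is dense in the kernel on stratified fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

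\subjclass[2020]{14F35, 14G17, 14J60}
\keywords{Stratified bundles, fundamental group, Frobenius periodic bundles}

\begin{abstract}
Let $f$ be a surjective morphism of normal projective varieties in characteristic $p>0$. We prove that, after an extension of the base field, the kernel of $\pi_1^{et}(f)$ is a Zariski dense subgroup of the kernel of $\pi_1^{str}(f)$. Hence the second kernel is trivial, finite, central, abelian, unipotent or linearly reductive exactly when the first is trivial, finite, central, abelian, pro-$p$ or of order prime to $p$, respectively. The same holds when $f$ is only surjective on \'etale fundamental groups, provided that it is not exceptional.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. Gieseker \cite{Gi} predicted that certain properties of the \'etale fundamental group of a smooth projective variety over $k$ pass to its stratified fundamental group. Esnault and Mehta \cite{EM} proved this for triviality, and Esnault and Sun \cite{ESu} proved the remaining predictions.

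For a morphism $f:Y\to X$, Esnault and Srinivas \cite{ES2} showed that $\pi_1^{str}(f)$ is trivial when $\pi_1^{et}(f)$ is trivial; see also \cite{Sun}. Esnault \cite[Question 3.2(i)]{Es} asked whether $\pi_1^{str}(f)$ is an isomorphism when $\pi_1^{et}(f)$ is one. Biswas, Kumar and Parameswaran \cite{BKP} proved this for finite generically smooth morphisms of smooth projective varieties. Sun and Zhang \cite{SZ} extended their theorem to surjective morphisms. Langer \cite{La2} also allowed $Y$ to be normal, and allowed $X$ to be singular if the fibers are connected.

We remove the assumption that $\pi_1^{et}(f)$ is an isomorphism, and compare the two kernels
\[
K:=\ker\pi_1^{et}(f),\qquad K^{str}:=\ker\pi_1^{str}(f)
\]
in general. We also weaken the assumption that $f$ is surjective.

Call $f$ \emph{non-exceptional} if there are a smooth projective curve $C$ and a morphism $g:C\to Y$, surjective on \'etale fundamental groups, such that $(f\circ g)^*I/\text{torsion}$ is not an ample vector bundle for any nonzero ideal $I\subset\cO_X$. The name refers to Grauert's exceptional sets. Surjective morphisms are non-exceptional. So are morphisms whose deformations cover $X$, and embeddings of smooth varieties with nef normal bundle (Lemma \ref{examples}).

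Our main result is the following.

\begin{theorem}\label{main}
There are an algebraically closed extension $\Omega$ of $k$ and group homomorphisms
\[
s_Y:\pi_1^{et}(Y,y)\longrightarrow\pi_1^{str}(Y,y)(\Omega),
\]
functorial in the pointed normal projective variety $(Y,y)$, which split the projections $\pi_1^{str}\to\pi_1^{et}$ and have the following property. Let $f:Y\to X$ be a morphism of normal projective varieties such that either
\begin{enumerate}
\item[(a)] $f$ is surjective, or
\item[(b)] $f$ is non-exceptional and $\pi_1^{et}(f)$ is surjective.
\end{enumerate}
Then $K^{str}$ is reduced, and $s_Y(K)$ is a Zariski dense subgroup of $K^{str}_\Omega$.
\end{theorem}

\begin{corollary}\label{cor}
Under {\rm (a)} or {\rm (b)} the following hold.
\begin{enumerate}
\item The group of connected components of $K^{str}$ is $K$. If $K$ is finite, then $K^{str}=K$.
\item $K^{str}$ and $K$ satisfy the same group laws. In particular, they have the same nilpotency class and the same derived length.
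\item $K^{str}$ is central if and only if $K$ is central.
\item $K^{str}$ is unipotent if and only if $K$ is a pro-$p$ group.
\item $K^{str}$ is linearly reductive if and only if the order of $K$ is prime to $p$.
\end{enumerate}
\end{corollary}

The case $K=1$ contains the isomorphism theorems of \cite{BKP}, \cite{SZ} and \cite{La2} for normal varieties over $k$. We do not settle Esnault's question for exceptional morphisms. Non-exceptionality is needed only for Proposition \ref{irreducible}.

As in \cite{EM}, \cite{Sun} and \cite{SZ}, we use Hrushovski's theorem to approximate stratified bundles by Frobenius periodic ones in spaces of framed bundles. An ultraproduct of these approximations gives $s_Y$. We then show that the invariants of $s_Y(K)$ in a stratified bundle form a stratified subbundle (Proposition \ref{invariants}), and that this subbundle descends to $X$ (Proposition \ref{descent}). We lift the periodic points to $k$, so we never have to specialize a hypothesis on $\pi_1^{et}(f)$.

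\section{Stratified vector bundles}

Let $Y$ be a normal projective variety over $k$, with a closed point $y$ and a polarization. We write $F$ for the absolute Frobenius. A stratified bundle $E$ is a sequence of vector bundles $(E_n)_{n\geq0}$ with isomorphisms $F^*E_{n+1}\cong E_n$. These form a Tannakian category with unit $\one$ \cite{Sa}, \cite{ES1}. Its dual for the fiber functor $E\mapsto(E_0)_y$ is $\pi_1^{str}(Y)$. The image of this group in $\GL((E_0)_y)$ is the \emph{monodromy group} of $E$. The maximal pro-\'etale quotient of $\pi_1^{str}(Y)$ is $\pi_1^{et}(Y)$ \cite{Sa}, \cite{TZ}.

We use the following facts.
\begin{enumerate}
\item[(F1)] For each $r$ there is a bounded family which contains $E_n$ for every stratified bundle $E$ of rank $r$ and all $n\geq n_0(E)$ \cite[Theorem 2.1]{ES1}.
\item[(F2)] If $E$ is irreducible, then $E_n$ is slope stable of degree zero for large $n$ \cite[Proposition 2.3]{EM}, \cite[Proposition 6.3]{LZ}. So for any $E$, the bundle $E_n$ is semistable of degree zero for large $n$.
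\item[(F3)] The map $\Hom(E,E')\to\Hom(E_n,E'_n)$ is bijective for large $n$. Indeed, the transition maps are injective semilinear maps of finite dimensional spaces. The corresponding $\varprojlim^1$ vanishes, so $\Ext^1(\one,E)=\varprojlim H^1(Y,E_n)$.
\item[(F4)] The profinite group $\pi_1^{et}(Y)$ is finitely presented \cite{ESS}, \cite{LSS}. Hence the kernel of a surjection between two such groups is finitely generated as a closed normal subgroup \cite{Lu}.
\end{enumerate}

A \emph{frame} of a vector bundle is a basis of its fiber at $y$. Consider the framed bundles $V$ of rank $r$ with $H^0(Y,\mathfrak m_y\otimes\cEnd V)=0$. They form an open substack $\cR(Y,r)$ of the stack of framed bundles. Their families have no nontrivial automorphisms, so $\cR(Y,r)$ is a quasi-separated algebraic space, locally of finite type over $k$. It is a variant of the representation spaces of Simpson and Sun; see \cite{Sun}.

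Pulling back a family on $Y\times T$ by the absolute Frobenius of $Y\times T$ defines a $k$-morphism $\Phi$ from an open subspace of $\cR(Y,r)$ to $\cR(Y,r)$. On $k$-points it is $V\mapsto F^*V$. Its differential is zero, because the Frobenius of $Y\times\operatorname{Spec}k[\epsilon]$ factors through $Y$.

By Lange and Stuhler \cite{LS}, the periodic $k$-points of $\Phi$ correspond bijectively to the continuous homomorphisms
\[
\rho:\pi_1^{et}(Y)\longrightarrow\GL_r(\Fb),
\]
where the target is discrete. We identify the two. Then $\Phi$ raises matrix entries to the $p$-th power, and morphisms of bundles are intertwining matrices. By (F1) the periodic points are \emph{bounded}, that is, they lie in a quasi-compact open subspace.

From now on $\cR$ denotes a finite product of spaces $\cR(Y,r)$ and affine lines. The map $\Phi$ acts factorwise, by $a\mapsto a^p$ on each line. A closed subset of $\cR$ is \emph{recurrent} if it has finitely many irreducible components, and $\Phi$ is defined at their generic points and permutes them. Closed subsets carry the reduced structure. They contain dense open subschemes.

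\begin{lemma}\label{periodic}\leavevmode
\begin{enumerate}
\item Let $\Sigma\subset\cR(k)$ be a bounded set on which $\Phi$ is defined, with $\Sigma\subset\Phi(\Sigma)$. Then the closure of $\Sigma$ is recurrent.
\item Let $N$ be recurrent and $U\subset N$ dense and open. Then the periodic $k$-points whose whole orbit lies in $U$ are dense in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closure has finitely many components $N_j$, and each lies in the closure of some $\Phi(N_{i(j)})$. Suppose that $\Phi$ permutes the components of dimension greater than $d$, and let $\dim N_j=d$. No other component contains $N_j$, so $\dim N_{i(j)}=d$, and $\Phi(N_{i(j)})$ is dense in $N_j$. Thus $j\mapsto i(j)$ is injective, hence bijective, on the components of dimension $d$. We conclude by descending induction.

(2) We follow the lifting argument of Fakhruddin \cite{Fa}. Since $U$ is arbitrary, it suffices to find one such point on each component. Replacing $\Phi$ by a power $\Psi$ and shrinking $U$, we may assume that $U$ is smooth, affine and irreducible, and that $\Psi:W\to U$ is dominant, with $W\subset U$ dense and open.

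Spread this out over the spectrum $S$ of a finitely generated subring of $k$. Do so in such a way that $U$ is smooth over $S$ with geometrically irreducible fibers, and $\Psi$ is dominant on fibers and has zero relative differential. Take a closed point of $S$, with residue field $\mathbb F_q$. Hrushovski's theorem \cite[Corollary 1.2]{Hr}, \cite{Var} gives an $\Fb$-point $z$ of the corresponding fiber of $W$ with $\Psi(z)=\mathrm{Fr}_q^l(z)$ for some $l$. Since $\Psi$ commutes with $\mathrm{Fr}_q$, the orbit of $z$ stays in $W$ and has a finite period $m$.

On the open set where $\Psi$ can be iterated $m$ times, the fixed scheme of $\Psi^m$ is \'etale over $S$, because $d\Psi=0$. It is nonempty, so it dominates $S$. Its generic fiber gives the required $k$-point.
\end{proof}

\begin{lemma}\label{finite}
Let $Z\subset\cR'\times\cR$ and $N\subset\cR$ be recurrent. Assume that the projection $\pr$ maps the generic points of $Z$ to generic points of $N$, and is injective on the periodic points of a dense open subset of $Z$. Then $\pr:Z\to N$ is generically finite.
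\end{lemma}

\begin{proof}
Choose dense affine open subschemes $Z_1$ and $N_1$ such that $Z_1\to N_1$ is flat and injective on periodic points. The generic points of $Z_1\times_{N_1}Z_1$ lie over generic points of both factors. As $\Phi$ is generically finite on $Z$ and on $N$, a dimension count shows that $\Phi\times\Phi$ maps this finite set of points to itself, preserving dimensions.

The closure of a cycle of such points is recurrent. By Lemma \ref{periodic}(2) and the injectivity, the cycle lies in the diagonal. Every generic point eventually enters a cycle. So for a component $Z'$ of $Z$ over a component $N'$ of $N$ we get $2\dim Z'-\dim N'\leq\dim Z'$.
\end{proof}

We end this section with the basic properties of non-exceptional morphisms.

\begin{lemma}\label{examples}
A morphism $f:Y\to X$ is non-exceptional in each of the following cases.
\begin{enumerate}
\item It is surjective.
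\item It extends to a dominant morphism $W\to X$, where $W$ is a variety flat over a smooth base and $Y$ is one of its fibers.
\item It is a closed embedding of smooth varieties with nef normal bundle.
\item It is the base change, by a connected finite \'etale Galois cover of the target, of a non-exceptional morphism which is surjective on $\pi_1^{et}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\dim Y>0$. For (1)--(3), let $C\subset Y$ be a general complete intersection curve. Its preimage in any connected \'etale cover is connected, so $\pi_1^{et}(C)\to\pi_1^{et}(Y)$ is surjective. Put $W=Y$ in (1) and $W=X$ in (3). In all three cases $W$ dominates $X$ and is smooth along $C$, and the normal bundle $\mathcal N$ of $C$ in $W$ is nef.

Let $I\neq0$, and let $m$ be the order of vanishing of $I\cO_W$ along $C$. We get a nonzero map from the pullback of $I$ to $\Sym^m\mathcal N^*$. Some Frobenius pullback of $\mathcal N^*$ is filtered by strongly semistable bundles of degree at most zero \cite[Theorem 2.7]{La1}. By \cite{RR} the same holds for $\Sym^m\mathcal N^*$. So this bundle receives no nonzero map from an ample bundle.

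For (4), let $X\to X_0$ be the cover and $\Gamma$ its group. Let $h:C\to X$ be the base change of the given curve $h_0:C_0\to X_0$. The curve $C$ is connected, and $\pi_1^{et}(C)\to\pi_1^{et}(Y)$ is surjective. Suppose that $h^*I/\text{torsion}$ is ample. The ideal $\prod_{\gamma\in\Gamma}\gamma^*I$ descends to a nonzero ideal $I_0$ on $X_0$. Its pullback to $C$ modulo torsion is a quotient of a tensor product of ample bundles, so it is ample \cite{Ba}. Then $h_0^*I_0/\text{torsion}$ is ample, a contradiction.
\end{proof}

\section{The case where $X$ is a point}

In this section we construct $s_Y$ and prove that its image is dense.

A frame of a stratified bundle $E$ is a frame of $E_0$. Since $k$ is perfect, it determines compatible frames of all the $E_n$. By (F3), $E_n$ is a point of $\cR(Y,r)$ for large $n$. To a scalar $a\in k$ we attach the points $a_n=a^{1/p^n}$ of the affine line, and similarly for matrices. A morphism of framed stratified bundles with matrix $A$ then has matrix $A_n$ at level $n$.

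Let $\mathcal S$ be the set of all scalars and all framed stratified bundles on pointed normal projective varieties, up to isomorphism. A finite subset $\bE\subset\mathcal S$ gives points $\bE_n$ of a space $\cR$ for large $n$, with $\Phi(\bE_{n+1})=\bE_n$. Let $N_\bE$ be the closure of a tail of this sequence. It is recurrent by (F1) and Lemma \ref{periodic}.

A $\Phi$-stable closed set containing infinitely many $\bE_n$ contains all of them. Hence $N_\bE$ does not depend on the tail, and $\Phi$ permutes its components transitively. It follows that for $\bE\subset\bE'$ the projection $N_{\bE'}\to N_\bE$ maps generic points to generic points.

Consider the functions $i$ which assign to every element of $\mathcal S$ a periodic point of the corresponding space. For $\bE$ finite and $U\subset N_\bE$ dense and open, form the set
\begin{equation}\label{filter}
\{\,i\mid \text{the whole orbit of }i(\bE)\text{ lies in }U\,\}.
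\end{equation}
By the last paragraph and Lemma \ref{periodic}, any finitely many of these sets intersect. Fix an ultrafilter containing all of them. The words ``almost all $i$'' refer to it.

A constructible set containing a tail of $(\bE_n)$ contains a dense open subset of $N_\bE$. This gives the following principle, whose two halves are contrapositives.
\begin{enumerate}
\item[(T)] A constructible property which holds at $\bE_n$ for all large $n$ holds at $i(\bE)$ for almost all $i$. If it holds at $i(\bE)$ for almost all $i$, then it holds at $\bE_n$ for infinitely many $n$.
\end{enumerate}
Here constructibility is only required on bounded families. For the properties used below it follows from generic base change, Chevalley's theorem and the openness of slope stability.

Let $\Omega$ be the ultrapower of $\Fb$. By (T), the map $a\mapsto[i(a)]$ is a ring homomorphism $k\to\Omega$, and we regard it as an inclusion. For a framed stratified bundle $E$ of rank $r$ on $Y$ put
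\[
\rho_E:\pi_1^{et}(Y)\longrightarrow\GL_r(\Omega),\qquad\gamma\longmapsto[i(E)(\gamma)].
\]
By (T), the matrix of a morphism $E\to E'$ intertwines $\rho_E$ and $\rho_{E'}$. In the same way $\rho_{E\otimes E'}=\rho_E\otimes\rho_{E'}$, and $\rho_{g^*E}=\rho_E\circ\pi_1^{et}(g)$ for a pointed morphism $g$. So the $\rho_E$ define functorial homomorphisms $s_Y:\pi_1^{et}(Y)\to\pi_1^{str}(Y)(\Omega)$.

If $E$ comes from a permutation representation of $\pi_1^{et}(Y)$, then $N_E$ is one fixed point and $\rho_E$ is that representation. Hence $s_Y$ splits the projection to $\pi_1^{et}(Y)$.

\begin{lemma}\label{ultra}
Every subrepresentation of $\rho_E$ is an ultraproduct of subrepresentations of the $i(E)$. If $K\subset\pi_1^{et}(Y)$ is finitely generated as a closed normal subgroup, then the space of invariants $\rho_E^K$ is the ultraproduct of the spaces $i(E)^K$.
\end{lemma}

\begin{proof}
A subspace $W\subset\Omega^r$ is an ultraproduct of subspaces $W_i$. If $W$ is stable, then almost all $W_i$ are stable under a finite set of topological generators, hence under $\pi_1^{et}(Y)$. If moreover $K$ fixes $W$ pointwise, then its finitely many normal generators, hence $K$ itself, fix almost all $W_i$ pointwise. The opposite inclusion is clear.
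\end{proof}

\begin{proposition}\label{dense}
The group scheme $\pi_1^{str}(Y)$ is reduced, and the image of $s_Y$ is Zariski dense in $\pi_1^{str}(Y)_\Omega$. Consequently, a morphism which is surjective on $\pi_1^{et}$ is faithfully flat on $\pi_1^{str}$.
\end{proposition}

\begin{proof}
Write $\pi=\pi_1^{et}(Y)$. By (F3), (T) and Lemma \ref{ultra}, we have $\dim_k\Hom(\one,E)=\dim_\Omega\rho_E^\pi$. If $E$ is irreducible, then almost all $i(E)$ are stable bundles by (F2) and (T), so $\rho_E$ is irreducible.

Let $G$ be a quotient of $\pi_1^{str}(Y)$ of finite type. Any finite dimensional representation $M$ of $G_\Omega$ embeds in one defined over $k$. Therefore $M^\pi=M^{G_\Omega}$, and the composition factors of $M$ remain irreducible under $\pi$. In particular, $\pi$-linear maps between such representations are $G_\Omega$-linear.

An irreducible $\pi$-subrepresentation of $M$ is the image of a $\pi$-linear map from a composition factor, so it is $G_\Omega$-stable. By induction on $\dim M$, every $\pi$-stable subspace is $G_\Omega$-stable. The reduced closure of the image of $\pi$ is the scheme-theoretic stabilizer of a line in some $M$. So it equals $G_\Omega$. The last assertion follows from the functoriality of $s$.
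\end{proof}

\section{The general case}

In this section $f:Y\to X$ is any morphism of normal projective varieties with $\pi_1^{et}(f)$ surjective. By (F4), Lemma \ref{ultra} applies to its kernel $K$. Fix a framed stratified bundle $E$ of rank $r$ on $Y$, and put $N=N_E$.

\begin{lemma}\label{lift}
There are an integer $d$, a dense open subscheme $U\subset N$, and a dense open subscheme $\wU$ of a recurrent subset of $\cR(X,d)\times\mathbb A^{r\times d}\times N$, with the following properties.
\begin{enumerate}
\item The projection $\pr:\wU\to U$ is finite and surjective, and it maps generic points to generic points.
\item For $(V,A,W)\in\wU(k)$, the matrix $A$ is in reduced column echelon form, and it is the fiber at $y$ of an embedding of $f^*V$ as a subbundle of $W$. If the point is periodic, then the columns of $A$ span $W^K$.
\item Call a large integer $n$ \emph{good} if $E_n\in U$. There are infinitely many good integers, and the gaps between them are bounded.
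\item There are points $z_n\in\wU$ over $E_n$, for $n$ good, such that for consecutive good integers $n<n'$ the following holds. There are a smooth pointed curve $(T,0)$ and morphisms $u,u':T\to\wU$ with
\[
u(0)=z_n,\qquad u'(0)=z_{n'},\qquad u=\Phi^{n'-n}\circ u'\ \text{ on }T\setminus\{0\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For periodic $\rho\in N$, the number $\dim\rho^K$ is constant along the orbit. Let $d$ be the largest value which is taken on a dense subset of some component of $N$. By transitivity it is taken on a dense subset of $N$.

If $\dim\rho^K=d$, let $A$ be the reduced echelon basis of $\rho^K$, and let $V$ be the action of $\pi_1^{et}(X)=\pi_1^{et}(Y)/K$ in this basis. The triples $(V,A,\rho)$ form a bounded set permuted by $\Phi$, so their closure is recurrent. Let $Z$ be the union of those components of the closure which dominate a component of $N$. It is recurrent and dominates $N$.

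On a dense open subset $Z_1\subset Z$ the first assertion of (2) holds, by constructibility. We may also assume that the image of $Z_1$ avoids the nowhere dense set of $\rho$ with $\dim\rho^K>d$. For a periodic point $(V,A,W)$ of $Z_1$, the columns of $A$ then span $W^K$, so $W$ determines $A$ and $V$. By Lemma \ref{finite}, $Z\to N$ is generically finite. Shrinking $Z_1$ and $N$ gives (1) and (2).

(3) Every tail of $(E_n)$ is dense in $N$, so there are infinitely many good integers. Fix one, $n_0$. Give the set $\{n\geq n_0\}$ the topology induced by $n\mapsto E_n$. It is noetherian, and $n\mapsto n-1$ is continuous where defined. So
\[
B_m=\{\,n\geq n_0+m\mid\text{none of }n,n-1,\dots,n-m\text{ is good}\,\}
\]
is closed in $\{n\geq n_0+m\}$. The closures of the $B_m$ decrease, and they are constant for $m\geq m_0$, say. If $n\in B_{m_0}$, then $n$ lies in the closure of $B_{n-n_0}$, hence in $B_{n-n_0}$. This is impossible, as $n_0$ is good. So $B_{m_0}$ is empty.

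(4) Put $j=n'-n$, and take any $z'\in\wU$ over $E_{n'}$. Choose a smooth curve $u':T\to\wU$ with $u'(0)=z'$, such that $\Phi^j\circ u'$ is defined on $T\setminus\{0\}$ and takes values in $\wU$. The map $\Phi^j\circ\pr\circ u'$ is defined at $0$, with value $E_n\in U$. As $\pr$ is finite, $\Phi^j\circ u'$ extends to a morphism $u:T\to\wU$, and $u(0)$ lies over $E_n$.

So every point over $E_{n'}$ is related in the required way to some point over $E_n$. The fibers of $\pr$ are finite and nonempty, and K\"onig's lemma gives the sequence $(z_n)$.
\end{proof}

\begin{proposition}\label{invariants}
There is a stratified subbundle $E'\subset E$ of rank $d$ whose fiber spans $\rho_E^K$ over $\Omega$.
\end{proposition}

\begin{proof}
Apply the relation in Lemma \ref{lift}(4) to the matrix coordinate. By continuity it holds at $0$ as well. So there is a matrix $A$ over $k$ such that the matrix coordinate of $z_n$ is $A_n$ for every good $n$.

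Consider the property of a pair $(B,W)$ that either $W\notin U$, or $(B,W)$ is the image of a point of $\wU$. It is constructible, and it holds at $(A_n,E_n)$ for all large $n$. By (T), for almost all $i$ the pair $(i(A),i(E))$ is the image of a point $z\in\wU$.

By Lemma \ref{lift}(1) there is a dense open $U_1\subset U$ such that $\Phi$ maps $\pr^{-1}(U_1)$ into $\wU$. By \eqref{filter} we may assume that the orbit of $i(E)$ lies in $U_1$. Then the forward orbit of $z$ stays in a finite subset of $\wU$. So some iterate of $z$ is periodic and still lies over $(i(A),i(E))$. By Lemma \ref{lift}(2), the columns of $i(A)$ span $i(E)^K$.

By Lemma \ref{ultra}, the columns of $A$ span $\rho_E^K$. This subspace is stable under $\pi_1^{et}(Y)$, hence under $\pi_1^{str}(Y)$ by Proposition \ref{dense}.
\end{proof}

It remains to descend $E'$ to $X$. The main step is the next proposition, whose proof occupies Section \ref{last}.

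\begin{proposition}\label{irreducible}
Assume that $f$ is non-exceptional. If $E$ is irreducible with connected monodromy group, and $\rho_E(K)=1$, then $E$ is the pullback of a stratified bundle on $X$.
\end{proposition}

\section{Proof of Theorem \ref{main}}

\begin{proposition}\label{descent}
Let $f$ satisfy {\rm (b)}. Every stratified bundle $E$ on $Y$ with $\rho_E(K)=1$ is the pullback of a stratified bundle on $X$.
\end{proposition}

\begin{proof}
Let $G$ be the monodromy group of $E$. Its group of components is a quotient of $\pi_1^{et}(Y)$ in which $K$ has trivial image. So it defines a connected Galois cover $X'\to X$. The base change $f':Y'\to X'$ satisfies (b) by Lemma \ref{examples}(4), and it has the same kernel $K$. By Proposition \ref{dense}, the monodromy group of $E|_{Y'}$ is $G^\circ$, and $f'^*$ is fully faithful. If $E|_{Y'}=f'^*V'$, then the Galois descent datum of $E|_{Y'}$ passes to $V'$, and $E$ descends to $X$. So we may assume that $G$ is connected.

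The composition factors of $E$ now descend by Proposition \ref{irreducible}. By induction on the length, we may assume that $E$ is an extension of $f^*V'$ by $f^*V$, and we must show that its class comes from $\Ext^1(V',V)$. Tensor with the dual of $f^*V'$ and take the preimage of $\one$. This reduces us to an extension
\[
0\longrightarrow f^*V\longrightarrow E\longrightarrow\one\longrightarrow0
\]
with $\rho_E(K)=1$. Let $(c_n)\in\varprojlim H^1(Y,f^*V_n)$ be its class, and choose frames adapted to the sequence.

For almost all $i$, the representation $i(E)$ is an extension of the trivial representation by $f^*i(V)$, compatibly with the frames. It is trivial on $K$ by Lemma \ref{ultra}. So the associated extension of bundles is pulled back from $X$. By (T) and (F3), $c_n$ is in the image of $H^1(X,V_n)$ for infinitely many $n$, hence for all $n$.

The preimages of the $c_n$ are nonempty finite dimensional affine spaces, and the images of the transition maps are affine subspaces. So the Mittag-Leffler condition holds, and the inverse limit is nonempty. An element of it is the required class in $\Ext^1(\one,V)$.
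\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is surjective, then the image of $\pi_1^{et}(f)$ is open. So $f$ factors through a finite \'etale cover $X'\to X$, by a surjective morphism which is also surjective on $\pi_1^{et}$. Every stratified bundle on $X'$ is a quotient of the pullback of its direct image. Hence $\pi_1^{str}(X')\to\pi_1^{str}(X)$ is a closed immersion, and replacing $X$ by $X'$ changes neither kernel. By Lemma \ref{examples}(1), we may therefore assume (b).

Functoriality gives $s_Y(K)\subset K^{str}(\Omega)$. For any $E$, the subbundle $E'$ of Proposition \ref{invariants} descends by Proposition \ref{descent}. So $K^{str}$ acts trivially on it. Thus $s_Y(K)$ and $K^{str}_\Omega$ have the same invariants in every representation of $\pi_1^{str}(Y)$ defined over $k$.

Let $G$ be a quotient of $\pi_1^{str}(Y)$ of finite type, and $H\subset G$ the image of $K^{str}$. Let $H'\subset H_\Omega$ be the reduced closure of the image of $s_Y(K)$. It is normal in $G_\Omega$ by Proposition \ref{dense}. The normal subgroups $H'$ and $H_\Omega$ have the same invariants in the regular representation. So $G_\Omega/H'\to G_\Omega/H_\Omega$ is an isomorphism, and $H'=H_\Omega$. The theorem follows, since $K^{str}$ is the inverse limit of the groups $H$.
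\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $H\subset G$ be as above, where $G$ is the monodromy group of $E$.

(1) By density, $s_Y$ induces a surjection $K\to\pi_0(H)$. We claim that its kernel $L$ is open. Let $\pi'$ be the open subgroup $\ker(\pi_1^{et}(Y)\to\pi_0(G))$, and put $K'=K\cap\pi'$. Since $G^\circ$ acts trivially on $\pi_0(H)$, the abstract commutator subgroup $[K',\pi']$ lies in $L$. It is closed, by the theorem of Nikolov and Segal on finitely generated profinite groups \cite[Theorem 1.4]{NS}. By (F4), $K'/[K',\pi']$ is a finitely generated abelian profinite group, so its subgroups of finite index are open. This proves the claim.

The projection $K^{str}\to\pi_0(H)$ and the composite $K^{str}\to K\to\pi_0(H)$ agree on $s_Y(K)$, so they are equal. Also $K^{str}\to K$ is surjective, since $s_Y$ is a section. Hence $\pi_0(K^{str})=K$. If $K$ is finite, then every $H$ is finite and reduced.

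(2), (3) Group laws and commutation relations pass to Zariski closures. The converse implications here and below hold because $K$ is a quotient of $K^{str}$.

(4) If $K$ is pro-$p$, then the groups $i(E)(K)$ consist of unipotent matrices. So does $\rho_E(K)$, and therefore $H$ is unipotent.

(5) Suppose that the order of $K$ is prime to $p$. By Jordan's theorem, the groups $i(E)(K)$ have diagonalizable subgroups of index bounded in terms of the rank. So $\rho_E(K)$ has a diagonalizable subgroup of finite index, and $H^\circ$ is a torus. By (1), the order of $\pi_0(H)$ is prime to $p$. Hence $H$ is linearly reductive.
\end{proof}

\section{Proof of Proposition \ref{irreducible}}\label{last}

We first prove a lemma on curves.

\begin{lemma}\label{scalar}
Let $D$ be an irreducible stratified bundle with connected monodromy group $G$ on a smooth projective curve $C$. Let $Q$ be a semistable bundle of degree zero on $C$. For large $n$, every homomorphism $Q\to\cEnd(D_n)$ takes values in the scalars.
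\end{lemma}

\begin{proof}
Put $P=\cEnd(D)/\one$, and suppose that $\Hom(Q,P_n)\neq0$ for infinitely many $n$. We may assume that $Q$ is stable. By (F2), there is a composition factor $P'$ of $P$ with $Q\cong P'_n$ for infinitely many $n$. Then $Q$ is Frobenius periodic, so a finite \'etale cover trivializes it \cite{LS}. This cover trivializes all the $P'_n$, hence also $P'$ by (F3). So the monodromy group of $P'$ is finite. As $G$ is connected and reduced, we get $P'=\one$ and $Q=\cO_C$.

By (F3), $\Hom(\one,P)\neq0$. Thus there is a nonscalar matrix $B$ with $\gamma B\gamma^{-1}=B+\chi(\gamma)$ for all $\gamma\in G$, where $\chi(\gamma)$ is a scalar. Comparing eigenvalues shows that $\chi$ takes finitely many values. So $\chi=0$, which contradicts Schur's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{irreducible}]
By Proposition \ref{invariants}, we have $d=r$ in Lemma \ref{lift}. So $z_n=(V_n,\mathrm{Id},E_n)$, with a framed isomorphism $f^*V_n\cong E_n$. For consecutive good integers $n<n'$ put
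\[
V'_n=(F^{n'-n})^*V_{n'}.
\]
Then $f^*V'_n\cong E_n$ as well. The bundles $V_n$ are bounded, and by Lemma \ref{lift}(3) so are the $V'_n$.

\smallskip
\emph{Step 1: comparison of $V'_n$ and $V_n$.} Lemma \ref{lift}(4) gives framed bundles $\cV'$ and $\cV$ on $X\times T$, with fibers $V'_n$ and $V_n$ at $0$, and a framed isomorphism $\phi:\cV'\to\cV$ over $T\setminus\{0\}$. The divisor of $\det\phi$ on the normal variety $X\times T$ is a multiple of $X\times\{0\}$. This multiple is zero, because $\phi$ respects the frames.

Let $t$ be a local parameter at $0$, and let $e\geq0$ be minimal such that $t^e\phi$ is regular. If $e=0$, then $\phi$ gives a framed isomorphism $V'_n\cong V_n$. If this happens for all large good $n$, then the $V_n$ and their Frobenius pullbacks form a stratified bundle $V$ on $X$. The isomorphisms $f^*V_n\cong E_n$ are compatible, since the framed bundles $E_n$ have no nontrivial automorphisms. So $f^*V\cong E$, as required.

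Suppose instead that $e>0$ for all $n$ in an infinite set $\Lambda$. Restricting $t^e\phi$ to $X\times\{0\}$ gives
\begin{equation}\label{singular}
\sigma_n:V'_n\longrightarrow V_n,\qquad\sigma_n\neq0,\qquad\det\sigma_n=0\qquad(n\in\Lambda).
\end{equation}
We will derive a contradiction.

\smallskip
\emph{Step 2: an ideal independent of $n$.} Let $I_n\subset\cO_X$ be the ideal generated by the entries of $\sigma_n$. It is a quotient of $V'_n\otimes V_n^*$. By boundedness, there is an $l$ such that all the $I_n(l)$ are globally generated. The subspaces
\[
\sum_{n\in\Lambda,\ n\geq a}H^0(X,I_n(l))\subset H^0(X,\cO_X(l))
\]
decrease with $a$, so they stabilize. After removing finitely many elements from $\Lambda$, we get a nonzero ideal $J$ such that
\begin{equation}\label{tail}
J=\sum_{n\in\Lambda,\ n\geq a}I_n\qquad\text{for every }a.
\end{equation}

\smallskip
\emph{Step 3: restriction to a curve.} Let $g:C\to Y$ be as in the definition of a non-exceptional morphism. Put $h=f\circ g$ and $M_m=h^*(J^m)/\text{torsion}$. None of the $M_m$ is ample. Composing $g$ with a relative Frobenius morphism preserves these properties. So we may assume that the Harder--Narasimhan quotients of $M_1$ are strongly semistable \cite[Theorem 2.7]{La1}.

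By \eqref{tail}, $M_1$ is a quotient of a finite sum of bundles $g^*\cEnd(E_n)$ with $n$ as large as we please. These are semistable of degree zero by (F2). So the slopes of $M_1$ are nonnegative, and $M_1$ is nef. Let $M^+\subset M_1$ be the part of positive slope. It is ample or zero, and $Q=M_1/M^+$ is semistable of degree zero.

The graded $\cO_C$-algebra $\mathcal A=\bigoplus_{m\geq0}M_m$ is generated in degree one. If $\mathcal A/M^+\mathcal A$ vanished in some degree $m$, then $M_m$ would be a quotient of $M^+\otimes M_1^{\otimes(m-1)}$, and hence ample \cite{Ba}. Therefore $\operatorname{Proj}(\mathcal A/M^+\mathcal A)$ is nonempty. A closed point of it gives a point $c\in C$ and a nonzero linear form $\ell\in Q_c^*$ which extends to a $k$-algebra homomorphism $\ell:\mathcal A\otimes k(c)\to k$.

\smallskip
\emph{Step 4: the contradiction.} For $n\in\Lambda$, the dual of the composite $h^*(V'_n\otimes V_n^*)\to M_1\to Q$ is a homomorphism
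\[
Q^*\longrightarrow h^*\mathcal{H}om(V'_n,V_n)\cong g^*\cEnd(E_n).
\]
In local bases at $h(c)$, it sends $\ell$ to the matrix $\ell(\sigma_n)$ obtained by applying $\ell$ to the entries of $\sigma_n$. By \eqref{singular}, the relation $\det\sigma_n=0$ holds in $J^r$, hence in $\mathcal A$. So $\ell(\sigma_n)$ is singular.

By Proposition \ref{dense}, $g^*E$ is irreducible with connected monodromy group. By Lemma \ref{scalar}, for large $n$ the matrix $\ell(\sigma_n)$ represents a scalar endomorphism. Being singular, it is zero. By \eqref{tail}, the entries of these $\sigma_n$ generate $J$. So $\ell$ vanishes on $Q_c$, which is a contradiction.
\end{proof}

\end{document}
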